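\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Strip}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The Tauberian problem in real rank one]{The Ehrenpreis--Mautner Tauberian problem \\ for semisimple Lie groups of real rank one}
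\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every connected semisimple Lie group $G$ of real rank one with finite centre, we characterise the sets that generate $L^1(G)$ as a closed two-sided ideal, and we classify the closed ideals with empty hull. We also prove Wiener's Tauberian theorem for homogeneous vector bundles over $G/K$.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $G$ is a connected semisimple Lie group of real rank one with finite centre, $KAN$ is an Iwasawa decomposition, and $M$ is the centraliser of $A$ in $K$. We regard the half sum of the positive roots as a positive number $\rho$, and put $\gamma:=\pi/(2\rho)$. The principal series representations are written $\pi_{\sigma,\lambda}$, where $\sigma\in\hat M$ and $\lambda\in\C$; they are unitary when $\lambda$ is imaginary.

An \emph{ideal} of $L^1(G)$ means a closed two-sided ideal, that is, a closed subspace invariant under left and right translations. An irreducible admissible representation is called \emph{bounded} if its $K$-finite matrix coefficients are bounded. By the Langlands classification, these representations are the discrete series and the irreducible subquotients of the $\pi_{\sigma,\lambda}$ with $|\Re\lambda|\le\rho$. Such a representation \emph{annihilates} $f\in L^1(G)$ if the integrals of $f$ against all its $K$-finite matrix coefficients vanish. The \emph{hull} of a subset of $L^1(G)$ is the set of bounded irreducible admissible representations that annihilate all its elements. We measure the decay of the Fourier transform of $f$ by the numbers
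\[
\delta_\sigma(f):=-\limsup_{t\to+\infty}e^{-\gamma t}\log\norm{\pi_{\sigma,it}(f)}\in[0,\infty],
\]
where the norm is the operator norm.

Our main results are these.

\begin{thm}\label{thm:main}
The two-sided translates of a subset $\cF$ of $L^1(G)$ span a dense subspace of $L^1(G)$ if and only if the hull of $\cF$ is empty and
\begin{equation}\label{eq:decay}
\inf_{f\in\cF}\delta_\sigma(f)=0\qquad\forall\sigma\in\hat M.
\end{equation}
\end{thm}

\begin{thm}\label{thm:ideals}
For a function $d\colon\hat M\to[0,\infty)$, let
\[
I_d:=\{f\in L^1(G):\delta_\sigma(f)\ge d(\sigma)\text{ for all }\sigma\in\hat M\}.
\]
Then $d\mapsto I_d$ is a bijection onto the set of ideals of $L^1(G)$ with empty hull.
\end{thm}

\begin{cor}\label{cor:compact}
If the functions in $\cF$ have compact support, or more generally a finite exponential moment, then their two-sided translates span a dense subspace of $L^1(G)$ if and only if the hull of $\cF$ is empty.
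\end{cor}

The proofs are in Section 5, which also contains a theorem on one-sided translates of sections of homogeneous vector bundles (Theorem~\ref{thm:bundles}).

Our starting point is an idea of F.~Astengo, M.~G.~Cowling and B.~Di~Blasio \cite{ACD}. They compress a weighted group algebra of $\mathrm{SL}(2,\R)$ to one $K$-type, and show, by means of heat kernel bounds and a multiplier theorem, that a resolvent of the Casimir operator generates the compressed algebra. A question about the group, in their case Harish-Chandra's admissibility problem, thus becomes a question about one operator. For our groups the compressed algebras are in general not commutative, so no single element generates them. Nevertheless the resolvent still governs their ideals.

Section 2 fixes the notation. In Section 3 we prove a multiplier theorem which inverts the Fourier transformation on a compressed algebra, up to a polynomial in the Casimir operator, and needs no information outside the strip $|\Re\lambda|\le\rho$. In Section 4 we show that the resolvent is quasinilpotent modulo any ideal with empty hull, so that the polynomial may be cancelled. This reduces the problem to a theorem of B.~Nyman and B.~Korenblum on the real line.

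We now describe the background. In 1955, L.~Ehrenpreis and F.~Mautner \cite{EM} discovered that Wiener's Tauberian theorem fails for $\mathrm{SL}(2,\R)$, even for $K$-biinvariant functions, because a nowhere vanishing transform may decay too fast. They proved a substitute, assuming that the transform extends to a wider strip and satisfies a lower bound there. The problem since then has been to find the exact conditions, and to treat other groups and functions without invariance.

For biinvariant functions on $\mathrm{SL}(2,\R)$, the exact result was obtained by Y.~Ben Natan, Y.~Benyamini, H.~Hedenmalm and Y.~Weit \cite{BBHW}, following \cite{BW}. S.~Pusti and A.~Samanta \cite{PS} extended it to biinvariant functions on all groups of real rank one. Theorems that assume a wider domain are known for $G/K$ in rank one \cite{Sar2,MRSS} and for biinvariant functions in higher rank; see \cite{NS} and the references there. For the whole algebra $L^1(\mathrm{SL}(2,\R))$, R.~Sarkar \cite{Sar1} proved a theorem with a wider strip, and T.~Rana \cite{Rana} removed that assumption. The closest earlier results are thus \cite{PS} and \cite{Rana}. Both use the resolvent transform method of \cite{BBHW}, together with estimates for hypergeometric functions.

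To our knowledge, Theorem~\ref{thm:main} was not known for any group of real rank one that is not locally isomorphic to $\mathrm{SL}(2,\R)$, and Theorem~\ref{thm:ideals} is new even for $\mathrm{SL}(2,\R)$. We need no formulae or expansions for spherical functions.

\section{Notation and background}

\subsection*{The group $G$}
Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. The Killing form gives inner products on $\mathfrak p$ and, after a change of sign, on $\mathfrak k$. With orthonormal bases $(X_i)$ of $\mathfrak p$ and $(Y_j)$ of $\mathfrak k$, the Casimir operator is
\[
\Omega:=\sum_iX_i^2-\sum_jY_j^2 .
\]
Let $H$ be the unit vector in the positive Weyl chamber. We write $a_t$ for $\exp(tH)$, and identify linear forms on $\R H$ with their values at $H$. Each $x\in G$ has the form $\kappa(x)a_{h(x)}n$, with $\kappa(x)\in K$ and $n\in N$, and the Haar measure in these coordinates is $e^{2\rho t}\,dk\,dt\,dn$. If $|x|$ is the distance from $xK$ to $K$ in $G/K$, then
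\begin{equation}\label{eq:geometry}
|h(x)|\le|x|,\qquad\int_Ke^{-2\rho h(xk)}\,dk=1,\qquad\int_{|x|\le R}dx\lesssim e^{2\rho R}.
\end{equation}
A function $f$ has a finite exponential moment if $\int_G|f(x)|e^{\eta|x|}\,dx<\infty$ for some $\eta>0$.

\subsection*{Representations of $G$}
General references are \cite{Knapp,War}. We realise $\pi_{\sigma,\lambda}$ on the space $\cH_\sigma$ of square integrable vector-valued functions $v$ on $K$ with $v(km)=\sigma(m)^{-1}v(k)$, by
\[
\pi_{\sigma,\lambda}(x)v(k)=e^{-(\lambda+\rho)h(x^{-1}k)}\,v(\kappa(x^{-1}k)).
\]
These operators preserve the $L^1$ norm when $\Re\lambda=\rho$ and the $L^\infty$ norm when $\Re\lambda=-\rho$. The $K$-finite matrix coefficients are bounded when $\lambda$ lies in the strip
\[
\Strip:=\{\lambda\in\C:|\Re\lambda|\le\rho\}.
\]
The Casimir operator acts in $\pi_{\sigma,\lambda}$ by $\lambda^2+c_\sigma$, where $c_\sigma\in\R$. Its eigenvalue in an irreducible admissible representation $\pi$ is denoted by $s_\pi$. Let $w$ be the nontrivial element of the Weyl group. We use the following theorems of Bruhat \cite{Bru} and Harish-Chandra \cite{HC1,HC2}.

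\begin{itemize}
\item[(R1)] The representations $\pi_{\sigma,it}$, where $\sigma\in\hat M$ and $t>0$, are irreducible and pairwise inequivalent. There is a unitary operator $T_{\sigma,t}\colon\cH_{w\sigma}\to\cH_\sigma$ that intertwines $\pi_{w\sigma,it}$ with $\pi_{\sigma,-it}$. In particular, $c_{w\sigma}=c_\sigma$.
\item[(R2)] The Plancherel measure is carried by these representations and the discrete series. Each $K$-type occurs in only finitely many discrete series representations.
\end{itemize}

Let $\pi$ be bounded, irreducible and admissible, let $v$ be a $K$-finite vector and let $f\in L^1(G)$. We write $\pi(f)v=0$ if $\int_Gf(x)\langle\pi(x)v,v'\rangle\,dx=0$ for all $K$-finite $v'$. The functions $f$ with this property form a closed left ideal. We call $(\pi,v)$ a \emph{zero} of a subset $\cF$ of $L^1(G)$ if $v\ne0$ and $\pi(f)v=0$ for all $f\in\cF$. When $v\neq0$, every $K$-finite vector has the form $\pi(\phi)v$, where $\phi\in C_c^\infty(G)$ is $K$-finite on both sides. Hence an ideal has empty hull precisely when it has no zeros.

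A nonzero $K$-finite vector $v$ in $\pi_{\sigma,\lambda}$, where $\lambda\in\Strip$, generates a $(\mathfrak g,K)$-module with an irreducible quotient, in which the image of $v$ is nonzero. The $K$-finite matrix coefficients of the quotient are among those of $\pi_{\sigma,\lambda}$. Thus if $\pi_{\sigma,\lambda}(f)v=0$ for all $f\in\cF$, then the image of $v$ gives a zero of $\cF$.

\subsection*{The algebra $\cA_e$}
For $\tau\in\hat K$, let $e_\tau$ be the corresponding central idempotent on $K$, viewed as a measure on $G$. The symbols $e$ and $e'$, when they denote measures, stand for nonempty finite sums of distinct $e_\tau$, and $e\le e'$ means that $e*e'=e$. We set
\[
\cA_e:=e*L^1(G)*e,\qquad\cD_e:=e*C_c^\infty(G)*e,
\]
and let $\cU_e$ be the algebra of distributions $u$ supported in $K$ such that $u=e*u*e$. Then $\cU_e*\cD_e*\cU_e\subseteq\cD_e$, and $\cD_e$ contains an approximate identity for $\cA_e$. The union of the $\cD_e$ is dense in $L^1(G)$.

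The space $V_\sigma=V_\sigma^e:=\pi_{\sigma,\lambda}(e)\cH_\sigma$ is finite dimensional and independent of $\lambda$. It is nonzero exactly when $\sigma$ lies in a finite $w$-stable set $\Sigma_e$. For $f$ in $\cA_e$ or $\cU_e$, we define
\[
\hat f(\sigma,\lambda):=\pi_{\sigma,\lambda}(f)|_{V_\sigma}\in\End V_\sigma .
\]
This is a polynomial in $\lambda$ if $f\in\cU_e$, and is holomorphic inside $\Strip$ if $f\in\cA_e$. Applying (R2) to $f*\phi$, where $\phi\in\cD_e$, we obtain the following uniqueness principle.

\begin{itemize}
\item[(U)] If $f\in\cA_e$ is annihilated by the discrete series, and $\hat f(\sigma,it)=0$ for all $\sigma\in\Sigma_e$ and all large $t$, then $f=0$.
\end{itemize}

\subsection*{The algebra $\cW$}
Let $\cW$ be the Banach algebra of functions on $\Strip$ of the form
\[
b(\lambda)=\int_\R\check b(t)e^{-\lambda t}\,dt,\qquad\text{where}\quad\norm{b}_\cW:=\int_\R|\check b(t)|e^{\rho|t|}\,dt<\infty .
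\]
It has an approximate identity. The subalgebra $\cW_c$, defined by requiring that $\check b\in C_c^\infty(\R)$, is dense and is stable under multiplication by polynomials. Put
\[
\delta_\pm(b):=-\limsup_{t\to+\infty}e^{-\gamma t}\log|b(\pm it)| .
\]
The maps $\lambda\mapsto e^{\mp i\gamma\lambda}$ send the interior of $\Strip$ onto the right half plane. So, by the Phragm\'en--Lindel\"of theorem, for $d\in[0,\infty)$,
\begin{equation}\label{eq:PL}
\delta_\pm(b)\ge d\iff|b(\lambda)\exp(de^{\mp i\gamma\lambda})|\le\norm{b}_\cW\quad\forall\lambda\in\Strip .
\end{equation}
Hence $\{b:\delta_+(b)\ge d\}$ and $\{b:\delta_-(b)\ge d\}$ are closed ideals, and $\delta_\pm(b)$ is finite unless $b=0$. The last observation, applied in a wider strip, shows that $\delta_\pm(b)=0$ if $b\ne0$ and $b$ is bounded and holomorphic in a strip wider than $\Strip$.

For $p,q\ge0$, the function
\begin{equation}\label{eq:bpq}
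b_{p,q}(\lambda):=\exp(\lambda^2-pe^{-i\gamma\lambda}-qe^{i\gamma\lambda})
\end{equation}
and all its derivatives decay rapidly in $\Strip$, so $b_{p,q}\in\cW$. It never vanishes, and $\delta_+(b_{p,q})=p$ and $\delta_-(b_{p,q})=q$.

The next result is due to Korenblum \cite{Kor}, and to Nyman \cite{Nym} when both infima vanish; see also \cite{Hed}.

\begin{thm}\label{thm:NK}
If the functions in a subset $S$ of $\cW$ have no common zero in $\Strip$, then the closed ideal of $\cW$ generated by $S$ is
\[
\Bigl\{b\in\cW:\delta_+(b)\ge\inf_S\delta_+\ \text{ and }\ \delta_-(b)\ge\inf_S\delta_-\Bigr\}.
\]
\end{thm}

\section{The Fourier transformation and a multiplier theorem}

We first show that the Fourier transformation maps $\cA_e$ into the algebras
\[
\cB_\sigma^e:=\cW\otimes\End V_\sigma^e .
\]
After two more lemmas, we construct maps in the opposite direction in Theorem~\ref{thm:multiplier}.

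\begin{lem}\label{lem:abel}
Let $f\in L^1(G)$ and $\sigma\in\hat M$. For bounded functions $v,v'\in\cH_\sigma$, put $f_{v,v'}(\lambda):=\langle\pi_{\sigma,\lambda}(f)v,v'\rangle$. Then $f_{v,v'}\in\cW$ and
\[
\norm{f_{v,v'}}_\cW\le2\norm{f}_1\norm{v}_\infty\norm{v'}_\infty .
\]
If $f$ has a finite exponential moment, then $f_{v,v'}$ is bounded and holomorphic in a strip wider than $\Strip$. Moreover,
\begin{equation}\label{eq:entries}
\delta_\sigma(f)=\inf\delta_+(f_{v,v'})\qquad\text{and}\qquad\delta_{w\sigma}(f)=\inf\delta_-(f_{v,v'}),
\end{equation}
the infima being over $K$-finite $v$ and $v'$, and for $d\in[0,\infty)$,
\begin{equation}\label{eq:norm-decay}
\delta_\sigma(f)\ge d\iff\norm{\pi_{\sigma,it}(f)}\le\norm{f}_1\exp(-de^{\gamma t})\quad\forall t>0 .
\end{equation}
\end{lem}

\begin{proof}
By definition,
\begin{equation}\label{eq:coefficient}
f_{v,v'}(\lambda)=\int_K\int_Gf(x)\,e^{-(\lambda+\rho)h(x^{-1}k)}\langle v(\kappa(x^{-1}k)),v'(k)\rangle\,dx\,dk .
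\end{equation}
Using Iwasawa coordinates for $x^{-1}k$, we may write this as $\int_\R\beta(t)e^{-\lambda t}\,dt$, where
\[
\int_\R|\beta(t)|e^{-\xi t}\,dt\le\norm{v}_\infty\norm{v'}_\infty\int_G|f(x)|\int_Ke^{-(\xi+\rho)h(x^{-1}k)}\,dk\,dx\qquad\forall\xi\in\R .
\]
By \eqref{eq:geometry}, the inner integral is at most $e^{\eta|x|}$ when $\xi=\pm(\rho+\eta)$ and $\eta\ge0$. The assertions before \eqref{eq:entries} follow.

Clearly $\delta_\sigma(f)\le\delta_+(f_{v,v'})$. Conversely, suppose that $\delta_+(f_{v,v'})\ge d$ for all $K$-finite $v$ and $v'$. By \eqref{eq:PL},
\[
|f_{v,v'}(\lambda)\exp(de^{-i\gamma\lambda})|\le2\norm{f}_1\norm{v}_\infty\norm{v'}_\infty\qquad\forall\lambda\in\Strip .
\]
Every bounded function in $\cH_\sigma$ is the limit almost everywhere of a uniformly bounded sequence of $K$-finite ones. So, by dominated convergence in \eqref{eq:coefficient}, the left hand side is bounded on $\Strip$ for all bounded $v$ and $v'$. The operator $\exp(de^{-i\gamma\lambda})\pi_{\sigma,\lambda}(f)$ has norm at most $\norm{f}_1$ on $L^1$ when $\Re\lambda=\rho$, and on $L^\infty$ when $\Re\lambda=-\rho$. Stein's interpolation theorem \cite{Stein} gives the same bound on $L^2$ when $\Re\lambda=0$. This proves \eqref{eq:norm-decay} and the first formula in \eqref{eq:entries}. The second is proved in the same way, since $\norm{\pi_{\sigma,-it}(f)}=\norm{\pi_{w\sigma,it}(f)}$.
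\end{proof}

We fix $e$ for the rest of this section. Let $\cE$ be the algebra $\bigoplus_{\sigma\in\Sigma_e}\End V_\sigma$, and let $\Tr$ be the sum of the traces of the components. Put $s_0:=\min_{\sigma\in\Sigma_e}c_\sigma$. For real $s<s_0$ and $u\in\cU_e$, we define
\[
\lambda_\sigma(s):=i\sqrt{c_\sigma-s}\qquad\text{and}\qquad u[s]:=\bigl(\hat u(\sigma,\lambda_\sigma(s))\bigr)_{\sigma\in\Sigma_e}\in\cE .
\]
Thus $u[s]$ records the action of $u$ in the principal series with Casimir eigenvalue $s$. The next lemma adapts the classical construction of the discriminant and dual basis of an order.

\begin{lem}\label{lem:dual}
There are elements $u_1,\dots,u_n$ and $u^1,\dots,u^n$ of $\cU_e$ and a nonzero polynomial $D$ such that
\begin{equation}\label{eq:dual}
D(s)Z=\sum_{j=1}^n\Tr(Z\,u_j[s])\,u^j[s]\qquad\forall Z\in\cE\quad\forall s<s_0 .
\end{equation}
\end{lem}

\begin{proof}
By (R1), $\tr\hat u(\sigma,-\lambda_\sigma(s))=\tr\hat u(w\sigma,\lambda_{w\sigma}(s))$. Hence
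\[
\Tr u[s]=\frac12\sum_{\sigma\in\Sigma_e}\bigl(\tr\hat u(\sigma,\lambda_\sigma(s))+\tr\hat u(\sigma,-\lambda_\sigma(s))\bigr).
\]
Each summand is a polynomial in $\lambda_\sigma(s)^2=s-c_\sigma$, so $\Tr u[s]$ is a polynomial in $s$.

Fix $s_1<s_0$. The representations $\pi_{\sigma,\lambda_\sigma(s_1)}$ are irreducible and pairwise inequivalent, and therefore so are the corresponding $\cU_e$-modules $V_\sigma$. By the density theorem, there are $u_1,\dots,u_n\in\cU_e$ such that the $u_j[s_1]$ form a basis of $\cE$.

The symmetric matrix $\bigl(\Tr(u_i*u_j)[s]\bigr)$ has polynomial entries. Let $D(s)$ be its determinant and $(C_{ij}(s))$ its adjugate. The trace form on $\cE$ is nondegenerate, so $D(s_1)\ne0$. Set $u^j:=\sum_iC_{ij}(\Omega)u_i$. Whenever $s<s_0$ and $D(s)\ne0$, the elements $u_j[s]$ and $u^j[s]/D(s)$ form dual bases of $\cE$. This gives \eqref{eq:dual} for these $s$, and the remaining ones follow by continuity.
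\end{proof}

The argument in the next lemma, which combines finite propagation speed with the Cauchy--Schwarz inequality, goes back to \cite{CGT,Tay}.

\begin{lem}\label{lem:wave}
Let $\phi\in\cD_e$ and $c\in\R$. Suppose that $s_\pi\le c$ for all the representations $\pi$ in \textup{(R2)} for which $\pi(\phi)\ne0$. Then there is a smooth family $(\Phi(t))_{t\in\R}$ in $\cD_e$ such that
\begin{equation}\label{eq:wave}
\pi(\Phi(t))=\cosh\bigl(t\sqrt{s_\pi-c}\bigr)\,\pi(\phi)
\end{equation}
for all irreducible admissible $\pi$, and $\norm{\partial_t^k\Phi(t)}_1\lesssim e^{\rho|t|}$ for each $k\ge0$.
\end{lem}

\begin{proof}
Functions on $G$ of a fixed right $K$-type are sections of a homogeneous vector bundle over $G/K$, on which $\Omega$ acts as the Bochner Laplacian plus a constant. Hence the Cauchy problem
\[
\partial_t^2\Phi=(\Omega-c)\Phi,\qquad\Phi(0)=\phi,\qquad\partial_t\Phi(0)=0
\]
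has a unique smooth solution with $\Phi(t)=\Phi(t)*e$. If $\phi$ is supported where $|x|\le R$, then $\Phi(t)$ is supported where $|x|\le R+|t|$; see \cite[Chapter 3]{BGP}. By uniqueness, $e*\Phi(t)=\Phi(t)$. Applying $\pi$ to the equation gives \eqref{eq:wave}.

By \eqref{eq:wave} and the Plancherel formula, $\norm{\partial_t^k\Phi(t)}_2$ is bounded in $t$. The Cauchy--Schwarz inequality and the volume estimate in \eqref{eq:geometry} complete the proof.
\end{proof}

For $\sigma\in\Sigma_e$ and a function $\Psi\colon\Strip\to\End V_\sigma$, we define the symmetrisation of $\Psi$ by
\[
\Psi^\natural(\sigma',it):=\mathbf 1_{\sigma'=\sigma}\,\Psi(it)+\mathbf 1_{\sigma'=w\sigma}\,T_{\sigma,t}^{-1}\Psi(-it)T_{\sigma,t}\qquad\forall\sigma'\in\Sigma_e\quad\forall t>0 .
\]
Both terms are present when $\sigma'=\sigma=w\sigma$. By (R1), if $g$ lies in $\cA_e$ or $\cU_e$, then
\begin{equation}\label{eq:natural}
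\bigl(\Psi\,\hat g(\sigma,\cdot)\bigr)^\natural=\Psi^\natural\,\hat g\qquad\text{and}\qquad\sum_{\sigma\in\Sigma_e}\hat g(\sigma,\cdot)^\natural=2\hat g .
\end{equation}

\begin{thm}\label{thm:multiplier}
There is a nonzero polynomial $P_e$, which vanishes at $s_\pi$ for all discrete series representations $\pi$ with $\pi(e)\ne0$, and has the following property. For all $\sigma\in\Sigma_e$, $\phi\in\cD_e$ and $\Psi\in\cB_\sigma^e$, there is a unique function $f=\Theta_\sigma^e(\phi,\Psi)$ in $\cA_e$ that is annihilated by the discrete series and satisfies
\begin{equation}\label{eq:symbol}
\hat f(\sigma',it)=P_e(c_{\sigma'}-t^2)\,\hat\phi(\sigma',it)\,\Psi^\natural(\sigma',it)
\end{equation}
for all $\sigma'\in\Sigma_e$ and all large $t$. For fixed $\phi$, the map $\Psi\mapsto\Theta_\sigma^e(\phi,\Psi)$ is linear and bounded from $\cB_\sigma^e$ to $\cA_e$.
\end{thm}

\begin{proof}
Uniqueness follows from (U). For any function $\Psi\colon\Strip\to\End V_\sigma$, define the even functions
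\[
b_j(\lambda):=\tr\bigl(\Psi(\lambda)\hat u_j(\sigma,\lambda)\bigr)+\tr\bigl(\Psi(-\lambda)\hat u_j(\sigma,-\lambda)\bigr).
\]
Let $s<s_0$, and let $Z\in\cE$ have components $\Psi^\natural(\sigma',\lambda_{\sigma'}(s))$. By (R1), $\Tr(Zu_j[s])=b_j(\lambda_\sigma(s))$, so \eqref{eq:dual} gives
\begin{equation}\label{eq:expansion}
D(s)\,\Psi^\natural(\sigma',\lambda_{\sigma'}(s))=\sum_jb_j(\lambda_\sigma(s))\,\hat u^j(\sigma',\lambda_{\sigma'}(s))\qquad\forall\sigma'\in\Sigma_e .
\end{equation}

We first apply this to the constant function $\Id$. Then each $b_j$ is an even polynomial, say $b_j(\lambda)=B_j(\lambda^2+c_\sigma)$. Let $\varpi\in\cU_e$ be $\sum_jB_j(\Omega)u^j$, divided by $2$ if $\sigma=w\sigma$. Since $\hat\varpi(\sigma',\cdot)$ is a polynomial, \eqref{eq:expansion} shows that for all $\lambda$,
\[
\hat\varpi(\sigma',\lambda)=
\begin{cases}
D(\lambda^2+c_\sigma)\,\Id&\text{if $\sigma'\in\{\sigma,w\sigma\}$}\\
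0&\text{otherwise.}
\end{cases}
\]
By (R2), there is a nonzero polynomial $P_0$ that vanishes at $s_\pi$ for all discrete series representations $\pi$ with $\pi(e)\ne0$. We define
\[
P_e:=P_0D^2\qquad\text{and}\qquad\phi_j:=(P_0(\Omega)\phi)*\varpi*u^j\in\cD_e .
\]
Among the representations in (R2), only the $\pi_{\sigma,it}$ and $\pi_{w\sigma,it}$ can fail to annihilate $\phi_j$. So Lemma~\ref{lem:wave} applies to $\phi_j$ with $c=c_\sigma$. Let $\Phi_j$ be the resulting family.

Now take $\Psi\in\cB_\sigma^e$. Write $\Psi(\lambda)=\int_\R\check\Psi(y)e^{-\lambda y}\,dy$ and $\hat u_j(\sigma,\lambda)=\sum_kU_{jk}\lambda^k$. Then
\[
b_j(\lambda)=2\sum_k\int_\R\tr\bigl(\check\Psi(y)U_{jk}\bigr)\,(-\partial_y)^k\cosh(\lambda y)\,dy .
\]
Accordingly, we put
\[
f:=2\sum_{j,k}\int_\R\tr\bigl(\check\Psi(y)U_{jk}\bigr)\,(-\partial_y)^k\Phi_j(y)\,dy .
\]
By Lemma~\ref{lem:wave}, the integrals converge in $\cA_e$, and $\norm{f}_1\lesssim\int_\R\|\check\Psi(y)\|e^{\rho|y|}\,dy$. By \eqref{eq:wave}, the discrete series annihilate $f$, and both sides of \eqref{eq:symbol} vanish unless $\sigma'\in\{\sigma,w\sigma\}$. For these $\sigma'$, with $s=c_\sigma-t^2$,
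\[
\hat f(\sigma',it)=\sum_jb_j(it)\,\hat\phi_j(\sigma',it)=P_0(s)D(s)\,\hat\phi(\sigma',it)\sum_jb_j(it)\,\hat u^j(\sigma',it).
\]
When $t>0$ and $s<s_0$, we obtain \eqref{eq:symbol} from \eqref{eq:expansion}.
\end{proof}

\section{Spectral theory and left ideals}

As in \cite{ACD}, we construct the resolvent from the heat semigroup.

\begin{lem}\label{lem:resolvent}
For each $e$, there are $\zeta\in\R$ and a central element $r$ of $\cA_e$ such that
\[
r*(\zeta-\Omega)\phi=\phi\qquad\forall\phi\in\cD_e .
\]
\end{lem}

\begin{proof}
Let $(p_t)_{t>0}$ be the heat kernels of the elliptic operator $\sum_iX_i^2+\sum_jY_j^2$ on $G$; they are probability densities. Let $-m_\tau$ be the scalar by which $\sum_jY_j^2$ acts in $\tau$. In an irreducible unitary representation $\pi$, the elliptic operator acts on vectors of type $\tau$ by $s_\pi-2m_\tau$. Put
\[
h_t:=\sum_\tau\exp(2m_\tau t)\,e_\tau*p_t*e_\tau\in\cA_e,
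\]
where $\tau$ runs over the $K$-types in $e$. Then $\pi(h_t)=\exp(ts_\pi)\pi(e)$, and $\norm{h_t}_1\lesssim\exp(2mt)$, where $m$ is the largest of the $m_\tau$.

For $\zeta>2m$, the integral $r:=\int_0^\infty\exp(-\zeta t)h_t\,dt$ converges in $\cA_e$. Whenever $\pi(e)\ne0$, we have $\pi(r)=(\zeta-s_\pi)^{-1}\pi(e)$. Both assertions now follow from (U).
\end{proof}

\begin{thm}\label{thm:quasinilpotent}
Let $L$ be a closed left ideal of $L^1(G)$ with no zeros, such that $L*e\subseteq L$. Then convolution with $r$ is a quasinilpotent operator on $\cA_e/(L\cap\cA_e)$.
\end{thm}

\begin{proof}
Call this operator $R$, and suppose that it is not quasinilpotent. Let $z\ne0$ be a point of its spectrum of maximal modulus. Then $z$ is an approximate eigenvalue of the adjoint of $R$, so $R-z$ is not surjective. In other words,
\[
(L\cap\cA_e)+\{f*r-zf:f\in\cA_e\}
\]
is a proper left ideal of $\cA_e$. It is modular, with right modular unit $r/z$, so its closure is also proper. Let $\ell$ be a nonzero bounded linear functional on $\cA_e$ that vanishes on it, and define $\psi_0\in L^\infty(G)$ by
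\[
\int_Gf(x)\psi_0(x)\,dx=\ell(e*f*e)\qquad\forall f\in L^1(G).
\]
Then $\psi_0$ is nonzero, $K$-finite on both sides, and orthogonal to $L$. By Lemma~\ref{lem:resolvent}, $\ell(\phi)=z\,\ell((\zeta-\Omega)\phi)$ for all $\phi\in\cD_e$. Hence $\Omega\psi_0=s\psi_0$, where $s=\zeta-1/z$.

Let $\cY$ be the space of bounded left $K$-finite solutions of $\Omega\psi=s\psi$ that are orthogonal to $L$ and to all the functions $f-f*e$, where $f\in L^1(G)$. It contains $\psi_0$. Its elements have right $K$-types in a fixed finite set, and are analytic by elliptic regularity.

A function with prescribed left and right $K$-types is determined by the restrictions of its $K\times K$-translates to $\{a_t:t>0\}$. Since the real rank is one, the equation $\Omega\psi=s\psi$ gives a finite second order linear system of ordinary differential equations for these restrictions \cite[\S9.1.2]{War}. So each left $K$-isotypic subspace of $\cY$ is finite dimensional.

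Next, $\cY$ is stable under left convolution by $K$-finite test functions. By finite dimensionality and the existence of approximate identities, it is spanned by such convolutions. It is therefore stable under differentiation on the left, and is an admissible $(\mathfrak g,K)$-module.

Evaluation at the identity is a $K$-finite functional on $\cY$, so it factors through the projection onto a finite sum $\cY'$ of isotypic subspaces. By analyticity, it does not vanish on any nonzero submodule, so every nonzero submodule meets $\cY'$. Choose a nonzero submodule whose intersection with $\cY'$ has least dimension. This intersection generates an irreducible submodule $\cY_0$.

Let $\pi$ be an irreducible admissible representation whose $(\mathfrak g,K)$-module is contragredient to $\cY_0$, and let $v$ be the nonzero vector given by evaluation at the identity. Comparing Taylor series shows that $\psi(x)=\langle\pi(x)v,\psi\rangle$ for all $\psi\in\cY_0$. These matrix coefficients are bounded and orthogonal to $L$. The other $K$-finite matrix coefficients arise from them by convolution with test functions on the right, so $\pi$ is bounded. Thus $(\pi,v)$ is a zero of $L$, contrary to hypothesis.
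\end{proof}

\begin{cor}\label{cor:cancel}
Let $L$ and $e$ be as in Theorem~\ref{thm:quasinilpotent}, and let $P$ be a nonzero polynomial. If $f\in\cA_e$ and $(P(\Omega)\phi)*f\in L$ for all $\phi\in\cD_e$, then $f\in L$.
\end{cor}

\begin{proof}
Write $P(s)=\sum_{k=0}^n\alpha_k(\zeta-s)^k$, where $\alpha_n\ne0$. Convolving $n$ times with $r$, we see that $\sum_k\alpha_kR^{n-k}$ annihilates the class of $\phi*f$. This operator is invertible because $R$ is quasinilpotent. Hence $\phi*f\in L$, and we let $\phi$ run through an approximate identity.
\end{proof}

Given a closed left ideal $L$ and $\sigma\in\Sigma_e$, we define
\[
\cN_\sigma^e:=\{\Psi\in\cB_\sigma^e:\Theta_\sigma^e(\phi,\Psi)\in L\text{ for all }\phi\in\cD_e\}.
\]
By Theorem~\ref{thm:multiplier}, this is a closed subspace of $\cB_\sigma^e$. If $g\in\cA_e$, then \eqref{eq:natural} and (U) imply that $\Theta_\sigma^e(\phi,\Psi\hat g(\sigma,\cdot))=\Theta_\sigma^e(\phi,\Psi)*g$. Therefore, for every $e$,
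\begin{equation}\label{eq:left}
\Psi\,\hat g(\sigma,\cdot)\in\cN_\sigma^e\qquad\forall\Psi\in\cB_\sigma^e\quad\forall g\in L\cap\cA_e .
\end{equation}
When $e\le e'$, we regard $\cB_\sigma^e$ as a subalgebra of $\cB_\sigma^{e'}$, by extending operators by zero.

\begin{thm}\label{thm:transfer}
Let $L$ be a closed left ideal of $L^1(G)$ with no zeros, such that $L*e\subseteq L$.
\begin{itemize}
\item[(a)] If $f\in\cA_e$ and $\hat f(\sigma,\cdot)\in\cN_\sigma^e$ for all $\sigma\in\Sigma_e$, then $f\in L$.
\item[(b)] If $e\le e'$, then $\cN_\sigma^{e'}\cap\cB_\sigma^e\subseteq\cN_\sigma^e$.
\item[(c)] If $L$ is two-sided, then $\Psi\hat g(\sigma,\cdot)E\in\cN_\sigma^e$ for all $\Psi\in\cB_\sigma^e$, $g\in L\cap\cA_e$ and $E\in\End V_\sigma^e$.
\end{itemize}
\end{thm}

\begin{proof}
The discrete series annihilate both sides of each convolution identity below. So, by (U), these identities follow from \eqref{eq:natural} and \eqref{eq:symbol}.

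For (a), take $\phi\in\cD_e$. Then
\[
2\,(P_e(\Omega)\phi)*f=\sum_{\sigma\in\Sigma_e}\Theta_\sigma^e(\phi,\hat f(\sigma,\cdot))\in L,
\]
and we apply Corollary~\ref{cor:cancel}.

For (b), take $\Psi\in\cN_\sigma^{e'}\cap\cB_\sigma^e$ and $\phi,\phi'\in\cD_e$. Since $T_{\sigma,t}$ commutes with the action of $K$, the symmetrisation of $\Psi$ is the same for $e$ and $e'$. Hence
\[
(P_{e'}(\Omega)\phi')*\Theta_\sigma^e(\phi,\Psi)=(P_e(\Omega)\phi')*\Theta_\sigma^{e'}(\phi,\Psi)\in L,
\]
and $\Theta_\sigma^e(\phi,\Psi)\in L$ by Corollary~\ref{cor:cancel}.

For (c), we may assume by density that the entries of $\Psi$ lie in $\cW_c$. Take $Z=E$ in \eqref{eq:dual} and consider the $\sigma$-component. Both sides are polynomials in $\lambda_\sigma(s)$, so
\[
D(\lambda^2+c_\sigma)E=\sum_j\tr\bigl(E\hat u_j(\sigma,\lambda)\bigr)\,\hat u^j(\sigma,\lambda)\qquad\forall\lambda\in\C .
\]
The functions $\Psi_j:=\tr(E\hat u_j(\sigma,\cdot))\Psi$ lie in $\cB_\sigma^e$, and for all $\phi,\phi',\phi''\in\cD_e$,
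\[
(D(\Omega)\phi')*\Theta_\sigma^e\bigl(\phi,\Psi\hat g(\sigma,\cdot)E\bigr)*\phi''=\sum_j\phi'*\Theta_\sigma^e(\phi,\Psi_j)*g*(u^j*\phi'')\in L .
\]
We apply Corollary~\ref{cor:cancel}, and then let $\phi''$ run through an approximate identity.
\end{proof}

\section{The Tauberian theorems}

We now combine Theorems~\ref{thm:NK} and~\ref{thm:transfer}. The classification comes first, as Theorem~\ref{thm:main} follows from it.

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
By \eqref{eq:norm-decay}, each $I_d$ is an ideal.

First we show that its hull is empty. Let $\pi$ be bounded, irreducible and admissible, and choose $e$ and $\phi\in\cD_e$ with $\pi(\phi)\ne0$. Let $c$ exceed $c_\sigma$ for all $\sigma\in\Sigma_e$, as well as the Casimir eigenvalues of the discrete series representations that do not annihilate $e$. Take $\Phi$ from Lemma~\ref{lem:wave}. Let $p:=\max_{\sigma\in\Sigma_e}d(\sigma)$, let $b$ be the even function $b_{p,p}$ of \eqref{eq:bpq}, and put
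\[
f:=\int_\R\check b(y)\Phi(y)\,dy\in\cA_e .
\]
For $\sigma\in\Sigma_e$ and $t>0$,
\[
\pi_{\sigma,it}(f)=b\bigl(i\sqrt{t^2+c-c_\sigma}\,\bigr)\,\pi_{\sigma,it}(\phi),
\]
while $\pi_{\sigma,it}(f)=0$ for the other $\sigma$. So $f\in I_d$. Write $s_\pi-c=\nu^2$. Since $\pi$ is bounded, $\cosh(y\nu)\pi(\phi)=\pi(\Phi(y))$ is $O(e^{\rho|y|})$, which forces $\nu$ to lie in $\Strip$. Hence $\pi(f)=b(\nu)\pi(\phi)\ne0$.

Next we show that $I_d$ determines $d$. Given $\sigma$, choose $e$ and $\phi\in\cD_e$ such that $\hat\phi(\sigma,\cdot)\ne0$. By Lemma~\ref{lem:abel} and the remark after \eqref{eq:PL}, $\delta_\sigma(\phi)=0$. Let
\[
f:=\Theta_\sigma^e\bigl(\phi,b_{d(\sigma),d(w\sigma)}\Id\bigr).
\]
By \eqref{eq:symbol}, $\delta_\sigma(f)=d(\sigma)$ and $\delta_{w\sigma}(f)\ge d(w\sigma)$, while $\delta_{\sigma'}(f)=\infty$ for all other $\sigma'$. Thus $d(\sigma)$ is the minimum of $\delta_\sigma$ on $I_d$.

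Finally, let $I$ be an ideal with empty hull, and put $d(\sigma):=\inf_{g\in I}\delta_\sigma(g)$. Let $S_\sigma$ be the set of functions $g_{v,v'}$, where $g\in I$ and $v,v'\in\cH_\sigma$ are $K$-finite. These functions have no common zero in $\Strip$, because $I$ has no zeros. By \eqref{eq:entries}, $d(\sigma)$ is finite. By Theorem~\ref{thm:NK}, the closed ideal of $\cW$ generated by $S_\sigma$ is
\[
J_\sigma:=\{b\in\cW:\delta_+(b)\ge d(\sigma)\text{ and }\delta_-(b)\ge d(w\sigma)\}.
\]

We take $L=I$ in Section 4, and claim that $J_\sigma\otimes\End V_\sigma^e\subseteq\cN_\sigma^e$ for all $e$ and $\sigma\in\Sigma_e$. As $\cN_\sigma^e$ is closed, it is enough to consider $b\,g_{v,v'}E_0$, where $b\in\cW$, $g_{v,v'}\in S_\sigma$, and $E_0=\langle\,\cdot\,,\xi'\rangle\xi$ with $\xi,\xi'\in V_\sigma^e$. Choose $e'\ge e$ such that $v,v'\in V_\sigma^{e'}$. Replacing $g$ by $e'*g*e'$ does not change $g_{v,v'}$, so we may assume that $g\in I\cap\cA_{e'}$. With $E_1:=\langle\,\cdot\,,v'\rangle\xi$ and $E_2:=\langle\,\cdot\,,\xi'\rangle v$, we have
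\[
b\,g_{v,v'}E_0=(bE_1)\,\hat g(\sigma,\cdot)\,E_2 .
\]
This lies in $\cN_\sigma^{e'}$ by Theorem~\ref{thm:transfer}(c), and hence in $\cN_\sigma^e$ by Theorem~\ref{thm:transfer}(b). The claim is proved.

If $f\in I_d\cap\cA_e$, then the entries of $\hat f(\sigma,\cdot)$ lie in $J_\sigma$, by \eqref{eq:entries}. The claim and Theorem~\ref{thm:transfer}(a) show that $f\in I$. The union of the spaces $I_d\cap\cA_e$ is dense in $I_d$, so $I_d\subseteq I$. The opposite inclusion holds by the definition of $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be the ideal generated by $\cF$. It has the same hull as $\cF$. If the hull is empty, then $I=I_d$ for some $d$, and \eqref{eq:decay} forces $d$ to vanish, so $I=L^1(G)$.

Conversely, if the hull is not empty, then $I$ is proper. If \eqref{eq:decay} fails, then $\cF\subseteq I_d$ for some $d\ne0$, and $I_d\ne I_0=L^1(G)$.
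\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
Suppose that the hull is empty. For each $\sigma$, there are $f\in\cF$ and $K$-finite $v,v'\in\cH_\sigma$ with $f_{v,v'}\ne0$. This function is bounded and holomorphic in a strip wider than $\Strip$, so $\delta_+(f_{v,v'})=0$. Thus \eqref{eq:decay} holds automatically.
\end{proof}

We turn to one-sided translates. Let $\epsilon$ be a $K$-finite function on $K$ with $\epsilon*\epsilon=\epsilon$. When $\epsilon$ is a minimal idempotent, $L^1(G)*\epsilon$ is the space of integrable sections of an irreducible homogeneous vector bundle over $G/K$, and all such bundles arise in this way.

Suppose that $\pi_{\sigma,\lambda}(\epsilon)\cH_\sigma\ne\{0\}$, and let $v_1,\dots,v_n$ be a basis of this space. A \emph{$\sigma$-minor} of a subset $\cF$ of $L^1(G)*\epsilon$ is a function of the form
\[
\mu(\lambda)=\det\bigl(\langle\pi_{\sigma,\lambda}(f_i)v_j,v_i'\rangle\bigr)_{i,j=1}^n ,
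\]
where $f_1,\dots,f_n\in\cF$, not necessarily distinct, and $v_1',\dots,v_n'\in\cH_\sigma$ are $K$-finite. By Lemma~\ref{lem:abel}, $\mu\in\cW$.

\begin{thm}\label{thm:bundles}
The left translates of a subset $\cF$ of $L^1(G)*\epsilon$ span a dense subspace of $L^1(G)*\epsilon$ if and only if both of the following hold:
\begin{itemize}
\item[(i)] $\cF$ has no zero $(\pi,v)$ with $\pi(\epsilon)v=v$;
\item[(ii)] for each $\sigma$ as above, the infima of $\delta_+$ and of $\delta_-$ over the $\sigma$-minors of $\cF$ are $0$.
\end{itemize}
\end{thm}

\begin{proof}
Let $L_0$ be the closed span of the left translates of $\cF$.

Suppose that $L_0=L^1(G)*\epsilon$. Then (i) is clear. The functions $\phi*f$, where $f\in\cF$ and $\phi$ lies in some $\cD_e$, span a dense subspace of $L_0$. Each row $(\langle\pi_{\sigma,\cdot}(\phi*f)v_j,v'\rangle)_j$ is a finite $\cW$-linear combination of such rows for $f$. By multilinearity and continuity, all $\sigma$-minors of $L_0$ therefore lie in the closed ideal of $\cW$ generated by those of $\cF$. For a suitable test function $\phi$ from an approximate identity, $\phi*\epsilon$ has a nonzero $\sigma$-minor. This minor is bounded and holomorphic in a wider strip, so $\delta_\pm$ vanish on it. Now (ii) follows from \eqref{eq:PL}.

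Conversely, assume (i) and (ii), and put $L:=\{f\in L^1(G):f*\epsilon\in L_0\}$. This closed left ideal contains $\cF$ and all the functions $f-f*\epsilon$. Any zero $(\pi,v)$ of $L$ would satisfy $\pi(\epsilon)v=v$, so $L$ has no zeros. Fix $e$ with $e*\epsilon=\epsilon$; then $L*e\subseteq L$. Write $\hat\epsilon$ for the projection $\pi_{\sigma,\lambda}(\epsilon)$, which is independent of $\lambda$. We claim that
\begin{equation}\label{eq:claim}
\cB_\sigma^e\,\hat\epsilon\subseteq\cN_\sigma^e\qquad\forall\sigma\in\Sigma_e .
\end{equation}

We may assume that $\hat\epsilon\ne0$. If all the $\sigma$-minors of $\cF$ vanished at some $\lambda\in\Strip$, then all the $\pi_{\sigma,\lambda}(f)$ with $f\in\cF$ would annihilate a common nonzero vector in the range of $\hat\epsilon$. This would contradict (i). So by (ii) and Theorem~\ref{thm:NK}, the $\sigma$-minors generate $\cW$ as a closed ideal.

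Let $\mu$ be a $\sigma$-minor. Choose $e'\ge e$ such that $v_1',\dots,v_n'\in V_\sigma^{e'}$, and put $g_i:=e'*f_i\in L\cap\cA_{e'}$. By Cramer's rule,
\[
\mu\,\hat\epsilon=\sum_{i=1}^nC_i\,\hat g_i(\sigma,\cdot),
\]
where the $C_i$ are matrices with entries in $\cW+\C$. For $\Psi\in\cB_\sigma^e$, it follows from \eqref{eq:left} that $\mu\Psi\hat\epsilon\in\cN_\sigma^{e'}$, and then from Theorem~\ref{thm:transfer}(b) that $\mu\Psi\hat\epsilon\in\cN_\sigma^e$. The products $\mu\Psi$ span a dense subspace of $\cB_\sigma^e$, so \eqref{eq:claim} holds.

By \eqref{eq:claim} and Theorem~\ref{thm:transfer}(a), $\cA_e*\epsilon\subseteq L$, and hence $\cA_e*\epsilon\subseteq L_0$. Since $e$ may be arbitrarily large, $L_0=L^1(G)*\epsilon$.
\end{proof}

\section{Final remarks}

The discrete series and the reducibility of the principal series obstruct the inversion of the Fourier transformation only through the polynomials $P_e$, and Corollary~\ref{cor:cancel} removes these without our having to locate their roots. This step is special to real rank one. In higher rank, reducibility occurs along unbounded families of parameters, and quasinilpotence of the resolvent of $\Omega$ does not allow us to cancel a polynomial that vanishes on them. We make no claim about that case.

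Our proof of Theorem~\ref{thm:bundles} also requires the generating functions to have their right $K$-types in a fixed finite set. It does not decide when the left translates of an arbitrary set of functions span a dense subspace of $L^1(G)$.

\end{document}
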